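\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[Basic sequences in non-nuclear Fr\'echet spaces]{Conditional and unconditional basic sequences in non-nuclear Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}[thm]{Sublemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{abstract}
We show that a Fr\'echet space is nuclear if and only if all of its basic
sequences are unconditional. In particular, every non-nuclear Fr\'echet space
has a non-nuclear subspace with a basis. We also show that every non-nuclear
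Fr\'echet space has a non-nuclear subspace which either has an unconditional
basis or contains no direct sum of two non-nuclear subspaces, and that in a
Montel space the first alternative can always be arranged.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of A. Dynin and B. Mityagin \cite{DM}, every basic sequence in a
nuclear Fr\'echet space is absolute, and hence unconditional. On the other hand,
A. Pe\l czy\'nski and I. Singer \cite{PS} showed that every infinite dimensional
Banach space with a basis has a conditional basis, so that every infinite
dimensional Banach space contains a conditional basic sequence. This leads to
the old question of whether every non-nuclear Fr\'echet space contains one.
For spaces with a basis, W. Wojty\'nski \cite{Woj} proved that nuclearity
follows if all bases are absolute, or if all bases are unconditional and the
topology is given by Hilbertian seminorms. Without a basis, it is already a
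problem to find a basic sequence with non-nuclear closed span. S. F. Bellenot
\cite{Bel} found one in every non-Schwartz space, and for such spaces reduced
the question on conditional sequences to questions about Banach spaces with
symmetric bases. Over non-archimedean fields, W. \'Sliwa \cite{Sli} showed that
subspaces with a basis detect nuclearity. To our knowledge, both problems have
remained open for real and complex spaces. We solve them in Theorem
\ref{conditional}: every non-nuclear Fr\'echet space contains a conditional
basic sequence.

We then ask when a non-nuclear subspace can be given an unconditional basis. For
Banach spaces this is the unconditional basic sequence problem, which has a
negative answer \cite{GM} and is governed by the dichotomy of W. T. Gowers
\cite{Gow1,Gow2}. The dichotomy has been studied for $F$-spaces in \cite{ADK}.
However, its usual formulation gives no information on a non-normable Fr\'echet
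space, as such a space always has an infinite dimensional nuclear subspace with
a basis \cite{BPR}. Theorem \ref{dichotomy} establishes the dichotomy with
``non-nuclear'' in place of ``infinite dimensional'' throughout. For Banach
spaces this is exactly Gowers' statement. By Theorem \ref{montel}, every
non-nuclear Fr\'echet--Montel space has a non-nuclear subspace with an
unconditional basis.

The common difficulty is quantitative. Non-nuclearity is detected by finite
systems whose length is polynomial in the ratios between the seminorms, whereas
Mazur's selection method and Dvoretzky's theorem only guarantee systems of
logarithmic length. We select systems of polynomial length whose unconditional
constants are logarithmic in many seminorms at once. Then either the seminorms
grow fast enough to absorb the logarithm, or they grow so slowly that
Dvoretzky's theorem suffices after all. For the dichotomy we use, in addition, a
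relative form of a Ramsey principle of C. Rosendal \cite{Ros}.

\section{Notation}
Throughout, $E$ is a real or complex Fr\'echet space whose topology is given by
seminorms $\norm\cdot_1\leq\norm\cdot_2\leq\ldots$. We are free to discard
finitely many of these and renumber the rest. Subspaces of $E$ are closed, and a
subspace is {\em cofinite} if it has finite codimension. We write $|a|$ for the
Euclidean norm of a finite scalar sequence, and $s\lesssim t$ if $s\leq Ct$ for
an absolute constant $C$.

A sequence $(x_n)$ of non-zero vectors is basic if and only if for every $j$
there is $k$ such that
$\norm{\sum_{n\leq l}a_nx_n}_j\leq k\norm{\sum_n a_nx_n}_k$ for all $l$ and all
finitely supported $(a_n)$. It is an unconditional basic sequence if and only if
the same holds with $\sum_n\pm a_nx_n$ on the left. A basic sequence that is not
unconditional is {\em conditional}. A basis is {\em absolute} if all expansions
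converge absolutely in each seminorm.

Let $E_j$ be the Banach space associated with $\norm\cdot_j$, and let
$T_{q,p}\colon E_q\to E_p$ be the canonical map for $q\geq p$. The space $E$ is
nuclear if for every $p$ some $T_{q,p}$ is nuclear. Here one may equivalently
require $1$-summing or $2$-summing maps \cite{Pie1,Pie2}. So if $E$ is nuclear,
then for every $p$ there is $q$ such that all finite sequences satisfy
\begin{equation}\label{nuc}
\sum_i\norm{x_i}_p\leq q\max_{\pm}\Norm{\sum_i\pm x_i}_q.
\end{equation}
Subspaces of nuclear spaces are nuclear, and cofinite subspaces of non-nuclear
spaces are non-nuclear. A nuclear Fr\'echet space is Montel, i.e., its bounded
sets are relatively compact.

Let $F\subseteq E$ be finite dimensional and let $q$ be given. Intersecting the
kernels of finitely many norming functionals, we get a cofinite $H$ such that
\begin{equation}\label{mazur}
\norm x_j\leq2\norm{x+y}_j\qquad(x\in F,\ y\in H,\ j\leq q).
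\end{equation}
This gives the following form of Mazur's construction.

\begin{lemma}\label{glue}
For $\nu\geq1$, let $\mathcal F_\nu$ be a family of finite dimensional subspaces
on which $\norm\cdot_1$ is a norm, and suppose that every cofinite subspace
contains a member of $\mathcal F_\nu$. Then there are $F_\nu\in\mathcal F_\nu$
and constants $K_j$, with $K_1=2$, such that
$$
\norm{x_1+\ldots+x_\nu}_j\leq K_j\norm{x_1+\ldots+x_\mu}_j
\qquad(\nu\leq\mu,\ x_i\in F_i,\ j\geq1).
$$
\end{lemma}

\begin{proof}
Once $F_1,\ldots,F_\nu$ are chosen, apply \eqref{mazur} to their sum with
$q=\nu$, and take all later spaces inside $H$. This gives the inequality with
constant $2$ when $j\leq\nu$. By induction, $\norm\cdot_1$ is then a norm on each
$F_1+\ldots+F_\nu$. So for the finitely many $\nu<j$, the inequality follows from
the one for $\norm\cdot_1$.
\end{proof}

A {\em Gaussian vector} is a finite sum $G=\sum g_ix_i$, where $x_i\in E$ and the
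$g_i$ are independent standard Gaussian scalars. Put
$$
M_j(G)=\Ex\norm G_j,\qquad \sigma_j(G)=\max_{|a|=1}\Norm{\sum a_ix_i}_j.
$$
We use two standard forms of the Dvoretzky--Milman theorem (see \cite{MS} and
\cite[Chapter 4]{Pis}).
\begin{itemize}
\item[(M1)] There is an absolute $c>0$ with the following property. If
$M_j(G)\geq K\sigma_j(G)>0$, $k\leq cK^2$, and $G_1,\ldots,G_k$ are independent
copies of $G$, then with probability at least $1-2e^{-cK^2}$ we have
$\frac12M_j(G)\leq\norm{\sum a_lG_l}_j\leq2M_j(G)$ for all $a$ with $|a|=1$.
\item[(M2)] For all $k$, $C$ and $\delta>0$ there is $n$ such that every seminorm
on $\ell_2^n$ bounded by $C|\cdot|$ oscillates by at most $\delta$ on the unit
sphere of some $k$-dimensional subspace.
\end{itemize}

\section{Long systems with logarithmic unconditional constant}
The $n$th Weyl number $\xi_n(T)$ of an operator $T\colon X\to Y$ between Banach
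spaces is the supremum, over all contractions $u\colon\ell_2\to X$, of the
distance from $Tu$ to the operators of rank less than $n$. We need two results
of A. Pietsch \cite[Chapter 2]{Pie2}. First,
$\xi_{m+n-1}(ST)\leq\xi_m(S)\xi_n(T)$. Second, $T$ is $2$-summing whenever
$\sum_nn^{-1/2}\xi_n(T)<\infty$.

\begin{lemma}\label{weyl}
Let $E$ be non-nuclear and $\eps>0$. There is $p$ such that, for every $q\geq p$
and every cofinite $H$, there are arbitrarily large $n$ and
$x_1,\ldots,x_n\in H$ with $\norm{\sum a_ix_i}_q\leq|a|$ for all $a$ and
$\norm{x_i}_p\geq n^{-\eps}$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that for each $p$ there were $q$ with $\xi_n(T_{q,p})=O(n^{-\eps})$.
Composing more than $1/\eps$ such maps, we could replace $\eps$ by $1$. The
resulting maps would be $2$-summing and $E$ would be nuclear. So there is $p$
such that $\sup_nn^\eps\xi_n(T_{q,p})=\infty$ for all $q\geq p$.

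Let $H$ have codimension $d$. The closure $\overline H$ of its image in $E_q$ has
codimension at most $d$. For arbitrarily large $n$ we have
$\xi_{n+d}(T_{q,p})>4n^{-\eps}$, as witnessed by some contraction
$u\colon\ell_2\to E_q$. Every closed subspace of $\ell_2$ of codimension less
than $n+d$ then contains a unit vector $e$ with $\norm{T_{q,p}ue}>4n^{-\eps}$.
So we can choose $n$ orthonormal such vectors $e_i$ in $u^{-1}(\overline H)$. Now
take $x_i\in H$ close enough to $\frac12ue_i$ in $E_q$.
\end{proof}

The next lemma is a finite relative of Elton's theorem on partial
unconditionality of weakly null sequences (see \cite{DOSZ}). A random choice
replaces Ramsey's theorem, so that only a power of the length is lost.

\begin{lemma}\label{random}
Let $E$ be non-nuclear. There is $p$ such that, for every $q\geq p$ and every
cofinite $H$, there are arbitrarily large $m$ and $y_1,\ldots,y_m\in H$ for which
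the following hold for all $a$, $r$, $s$ and $p\leq j\leq q$.
\begin{itemize}
\item[(i)] $\norm{\sum a_ry_r}_q\leq|a|$ and $\norm{y_r}_p\geq m^{-1/20}$.
\item[(ii)] $\norm{y_r}_j\leq2\norm{y_s}_j$.
\item[(iii)] $\norm{\sum\theta_ra_ry_r}_j\leq16\log m\,\norm{\sum a_ry_r}_j$
whenever all $|\theta_r|\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{weyl} with $\eps=1/2000$, take $n$ large in terms of $q$, and
put $m=\lceil n^{1/100}\rceil$. For $p\leq j\leq q$, the numbers $\norm{x_i}_j$
lie in $[m^{-1/20},1]$. Sorting them into dyadic intervals, we find a set $I$ of
at least $m^{50}$ indices on which (ii) holds. Let $y_r=x_{i_r}$, where
$i_1,\ldots,i_m$ are independent and uniformly distributed in $I$.

Fix an $m^{-3}$-net $N$ of the unit ball of the scalars with at most $9m^6$
points. Consider $j\in[p,q]$, a set $A\subseteq\{1,\ldots,m\}$ of size $t\geq1$,
and $b\in N^A$. Choose a functional $f$ with $|f|\leq\norm\cdot_j$ that norms
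$\sum_{r\in A}b_ry_r$, the choice depending only on $j,A,b$ and
$(i_r)_{r\in A}$. Put
$$
A'=\{r\notin A : |f(y_r)|>m^{-3}\}.
$$
Since $\sum_i|f(x_i)|^2\leq1$, at most $m^6$ indices $i$ satisfy
$|f(x_i)|>m^{-3}$. So, given $(i_r)_{r\in A}$, the events $r\in A'$ are
independent and have probability at most $m^{-44}$. Hence $|A'|\geq t/2$ has
probability at most $(m\cdot m^{-44})^{\lceil t/2\rceil}\leq m^{-21t}$. There
are at most $q(9m^7)^t$ triples $(j,A,b)$ with $|A|=t$. For large $m$ we can
therefore fix distinct $i_1,\ldots,i_m$ such that $|A'|<|A|/2$ for every triple.
Properties (i) and (ii) are then clear.

Let $y=\sum a_ry_r$ with $\max|a_r|=1$, and write $y_A=\sum_{r\in A}a_ry_r$.
Given $j$ and $A\neq\emptyset$, take $b\in N^A$ with $|a_r-b_r|\leq m^{-3}$ on
$A$. With the corresponding $f$ and $A'$,
$$
\norm{y_A}_j\leq|f(y_A)|+2m^{-2}\leq\norm y_j+\norm{y_{A'}}_j+3m^{-2}.
$$
If $A=\{r\}$ with $|a_r|=1$, then $A'$ is empty and we get
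$\norm y_j\geq m^{-1/20}-3m^{-2}\geq3m^{-2}$. Thus, for every $A\neq\emptyset$,
$\norm{y_A}_j\leq2\norm y_j+\norm{y_{A'}}_j$ with $|A'|<|A|/2$. Iterating,
$$
\norm{y_A}_j\leq2(1+\log_2m)\norm y_j\leq4\log m\,\norm y_j.
$$
Now (iii) follows by convexity, after splitting the real and imaginary parts of
$(\theta_r)$ into positive and negative parts.
\end{proof}

\section{Euclidean subspaces or rapidly growing seminorms}

\begin{defi}
Vectors $z_1,\ldots,z_m$ form a {\em $(p,q)$-system} if
$$
0<\Norm{\sum a_sz_s}_p\leq\Norm{\sum a_sz_s}_q\leq|a|\quad(a\neq0)
\qquad\text{and}\qquad\norm{z_s}_p\geq m^{-1/10}\quad(s\leq m).
$$
The system is {\em regular} if, for $p\leq j\leq q$, all $s,t,a$, and
$|\theta_s|\leq1$,
$$
\norm{z_s}_j\leq2\norm{z_t}_j\qquad\text{and}\qquad
\Norm{\sum\theta_sa_sz_s}_j\leq24\log m\,\Norm{\sum a_sz_s}_j.
$$
For a linear map $v\colon\ell_2^k\to E$, put $c_j(v)=\min_{|a|=1}\norm{va}_j$.
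We call $v$ {\em $(p,q)$-round} if $c_p(v)>0$ and $\norm{va}_j\leq4c_j(v)|a|$
for all $a$ and $p\leq j\leq q$.
\end{defi}

The following alternative may be compared with that of N. Alon and V. D. Milman
\cite{AM} for a single norm, where the size of a Gaussian average also decides
between the two cases.

\begin{lemma}\label{alternative}
If $E$ is non-nuclear, then at least one of the following holds.
\begin{itemize}
\item[(a)] There is $p$ such that, for every $q\geq p$, there are arbitrarily
large $k$ and $(p,q)$-round maps $v\colon\ell_2^k\to E$ with
$c_q(v)\leq k^{1/20}c_p(v)$.
\item[(b)] There are $p$ and a map $j\mapsto j'>j$ with the following property.
For every $q\geq p$, every cofinite subspace contains regular $(p,q)$-systems,
whose length $m$ is an arbitrarily large power of $2$, such that all $z$ in
their span satisfy
\begin{equation}\label{gap}
\log m\,\norm z_j\leq\norm z_{j'}\qquad(p\leq j,\ j'\leq q).
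\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (a) fails. Then for every $j$ there are $j^+>j$ and $k_j$ such that
every $(j,j^+)$-round $v\colon\ell_2^k\to E$ with $k\geq k_j$ satisfies
\begin{equation}\label{jump}
c_{j^+}(v)>k^{1/20}c_j(v).
\end{equation}
Let $j'$ be obtained from $j$ by applying $j\mapsto j^+$ $1100$ times. Take $p$
from Lemma \ref{random}. Given $q$ and a cofinite $H$, take
$y_1,\ldots,y_m\in H$ as in that lemma, with $m$ large in terms of $q$ and
$k_1,\ldots,k_q$. Below, $j$ ranges over $[p,q]$. Put $L=\log m$,
$w_j=\max_r\norm{y_r}_j$ and $s_A=\sum_{r\in A}y_r$.

\begin{sublemma}\label{gauss}
If $|A|\geq m^{1/100}$, there is a Gaussian vector $G$ such that, for all $j$,
$$
M_j(G)\geq L^{1/5}\sigma_j(G)>0\qquad\text{and}\qquad
L^{-1}\norm{s_A}_j\lesssim M_j(G)\lesssim L^5\norm{s_A}_j.
$$
\end{sublemma}

\begin{proof}
For $R\neq\emptyset$, let $G_R=\sum_{r\in R}g_ry_r$, and abbreviate $M_j(G_R)$
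and $\sigma_j(G_R)$ to $M_j(R)$ and $\sigma_j(R)$. Both are monotone in $R$. By
(iii),
\begin{equation}\label{mean}
L^{-1}\norm{s_R}_j\lesssim M_j(R)\lesssim L^2\norm{s_R}_j.
\end{equation}
Indeed, the lower bound follows by averaging over the moduli $|g_r|$ with
Jensen's inequality, and the upper bound from $\Ex\max|g_r|\lesssim\sqrt L$.
Moreover, if $|f|\leq\norm\cdot_j$, then
$$
\sum_{r\in R}|f(y_r)|^2\leq w_j\sum_{r\in R}|f(y_r)|\leq16Lw_j\norm{s_R}_j.
$$
So $\sigma_j(R)^2\lesssim L^2w_jM_j(R)$, and therefore
\begin{equation}\label{large}
\sigma_j(R)\geq L^3w_j\quad\Longrightarrow\quad M_j(R)\gtrsim L\sigma_j(R).
\end{equation}

Let $D=\lceil e^{\sqrt L}\rceil$ and $\tau_j(R)=\min\{\sigma_j(R),L^3w_j\}$.
Start with $R=A$. As long as $R$ has a subset $R'$ with $|R'|\geq|R|/(2D)$ and
$\tau_j(R')\leq\frac12\tau_j(R)$ for some $j$, replace $R$ by $R'$. Since
$\tau_j$ is monotone with values in $[w_j/2,L^3w_j]$, this stops after at most
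$q\log_2(2L^3)$ steps. These steps reduce the size by a factor $m^{o(1)}$, so the
final set has $|R|\geq D$. Split it into sets $R_1,\ldots,R_D$ of size at least
$|R|/(2D)$.

If $\sigma_j(R)<L^3w_j$, then $\sigma_j(R_d)>\frac12\sigma_j(R)$ for all $d$. Each
$\norm{G_{R_d}}_j$ dominates the modulus of a scalar Gaussian variable of variance
$\sigma_j(R_d)^2$, and these variables are independent. By L\'evy's inequality,
$$
M_j(R)\geq\tfrac12\Ex\max_d\norm{G_{R_d}}_j\gtrsim\sqrt{\log D}\,\sigma_j(R).
$$
Together with \eqref{large}, this gives $M_j(R)\gtrsim L^{1/4}\sigma_j(R)$ for
every $j$.

Let $G=G_A+L^3G'_R$, where $G'_R$ is a copy of $G_R$ independent of $G_A$. Then
$$
\max\{M_j(A),L^3M_j(R)\}\leq M_j(G)\leq2L^3M_j(A),
$$
so the second assertion follows from \eqref{mean}. Also,
$\sigma_j(G)\leq\sigma_j(A)+L^3\sigma_j(R)$. For each $j$, either \eqref{large}
applies to $A$ or $\sigma_j(A)\leq2L^3\sigma_j(R)$. In both cases
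$M_j(G)\gtrsim L^{1/4}\sigma_j(G)$, which gives the first assertion for large $m$.
\end{proof}

Let $A$ and $G$ be as in the sublemma and put $k=\lceil L^{1/5}\rceil$. Since $m$
is large, the event in (M1) can be realised for all $j\in[p,q]$ at once. We get a
$(p,q)$-round $v\colon\ell_2^k\to E$ with $\frac12M_j(G)\leq c_j(v)\leq2M_j(G)$.
If $j'\leq q$, then \eqref{jump} gives $c_{j'}(v)\geq L^{11}c_j(v)$. Hence
\begin{equation}\label{sets}
\norm{s_A}_j\lesssim L^{-5}\norm{s_A}_{j'}\qquad(|A|\geq m^{1/100},\ j'\leq q).
\end{equation}

Take $\lfloor m/B\rfloor$ disjoint sets $A_s$ of size $B=\lceil m^{1/100}\rceil$,
and put $z_s=B^{-1/2}s_{A_s}$. By (i) and (iii),
$m^{-1/15}\leq\norm{z_s}_j\leq1$. After another dyadic sorting, we keep $m_0$ of
these vectors such that $\norm{z_s}_j\leq2\norm{z_t}_j$ for all $s,t,j$, where
$m_0$ is a power of $2$ and $m^{2/3}\leq m_0\leq m$. They form a regular
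$(p,q)$-system.

Finally, suppose $j'\leq q$, and let $z=\sum a_sz_s$ with $\max|a_s|=|a_t|=1$. For
$0\leq l\leq\log_2m$, put $S_l=\{s:2^{-l-1}<|a_s|\leq2^{-l}\}$. By (iii),
\eqref{sets}, and (iii) again,
$$
\Norm{\sum_{S_l}a_sz_s}_j\lesssim L2^{-l}\Norm{\sum_{S_l}z_s}_j
\lesssim L^{-4}2^{-l}\Norm{\sum_{S_l}z_s}_{j'}\lesssim L^{-3}\norm z_{j'}.
$$
The remaining coefficients have modulus less than $1/m$, so they contribute at
most $2\norm{z_t}_j\lesssim L^{-4}\norm z_{j'}$. Summing, we get
$\norm z_j\lesssim L^{-2}\norm z_{j'}$. For large $m$, this gives \eqref{gap} for
our system.
\end{proof}

Alternative (a) also provides arbitrarily long systems in every cofinite $H$.
Given $v$ as in (a), let $e_1,\ldots,e_m$ be an orthonormal basis of $v^{-1}(H)$
and put $z_s=ve_s/(4c_q(v))$. Since $m\geq k-\operatorname{codim}H$, this is a
$(p,q)$-system once $k$ is large, and
\begin{equation}\label{round}
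\Norm{\sum b_sz_s}_j\leq4\,\frac{c_j(v)}{c_i(v)}\Norm{\sum a_sz_s}_i
\qquad(|b|\leq|a|,\ \ i,j\in[p,q]).
\end{equation}

\section{Non-nuclear spaces contain conditional basic sequences}
K. I. Babenko \cite{Bab} showed that the trigonometric system is a basis of the
Hilbert space $L_2([-\pi,\pi],|t|^{-1/2}dt)$. In this space
$\norm{\sum_{n=1}^m\cos nt}^2\gtrsim m^{3/2}$, while the average of
$\norm{\sum_{n=1}^m\pm\cos nt}^2$ over all signs is $\lesssim m$. Consequently,
the spaces $\ell_2^m$ have bases with uniformly bounded basis constants for which
some change of signs has norm $\gtrsim m^{1/4}$. We call these {\em Babenko
bases}. The plan of the next proof, which passes from symmetric systems to
Euclidean ones and then to Babenko's example, goes back to \cite{PS}.

\begin{thm}\label{conditional}
The following are equivalent for a Fr\'echet space $E$.
\begin{enumerate}
\item $E$ is nuclear.
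\item Every subspace of $E$ with a basis is nuclear.
\item Every basic sequence in $E$ is absolute.
\item Every basic sequence in $E$ is unconditional.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are immediate, and
(2)$\Rightarrow$(3) is the Dynin--Mityagin theorem. Assume that (4) holds and
that $E$ is not nuclear. Fix a valid alternative in Lemma \ref{alternative}, and
renumber the seminorms so that $p=1$. Lemma \ref{glue} gives spaces $F_\nu$
spanned by $(1,\nu)$-systems $(z_{\nu,s})_{s\leq m_\nu}$ with $m_\nu\to\infty$.
In case (a) these systems satisfy \eqref{round}, and in case (b) they are regular
and satisfy \eqref{gap}. We identify $a\in\ell_2^{m_\nu}$ with
$\sum a_sz_{\nu,s}$, and we often omit the index $\nu$.

Consider families $(\mathcal T_\nu)$, where $\mathcal T_\nu$ is a bounded set of
operators on $F_\nu$. Call such a family {\em equicontinuous} if for every $j$
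there is $k$ with
$$
\norm{Tx}_j\leq k\norm x_k\qquad(\nu\geq1,\ T\in\mathcal T_\nu,\ x\in F_\nu).
$$
Since $\norm\cdot_1$ is a norm on each $F_\nu$, it suffices to check this, for
each $j$, for all large $\nu$. Equicontinuity is preserved under products and
absolutely convex hulls. Moreover, a family is equicontinuous provided that every
selection $T_\nu\in\mathcal T_\nu$ is. Indeed, if the condition fails at $j$, we
can select operators $T_{\nu_k}$, with $\nu_1<\nu_2<\ldots$, that violate it for
$k=1,2,\ldots$ respectively.

Suppose that we choose a basis in each $F_\nu$ and that the partial sum
projections of these bases are equicontinuous. By Lemma \ref{glue}, the
concatenation of the bases is then a basic sequence. So (4) gives the following.
\begin{itemize}
\item[($*$)] If bases of the spaces $F_\nu$ have equicontinuous partial sum
projections, then their changes of signs are equicontinuous.
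\end{itemize}

\begin{sublemma}\label{hilbert}
For every $j$ there is $k$ such that $\norm b_j\leq k\norm a_k$ for all $\nu$ and
all $a,b\in F_\nu$ with $|b|\leq|a|$.
\end{sublemma}

\begin{proof}
In case (a), this follows from \eqref{round} with $i=j$. Assume case (b), and
write $L=\log m_\nu$. By \eqref{gap}, an equicontinuous family stays
equicontinuous when $\mathcal T_\nu$ is multiplied by $L$. So, by regularity,
the diagonal operators with entries of modulus at most $1$ are equicontinuous.

Next, choose an involution $\pi_\nu$ of $\{1,\ldots,m_\nu\}$ for each $\nu$. Form
a basis of $F_\nu$ by going through the cycles of $\pi_\nu$, listing $z_s$ for a
fixed point and $z_s+z_t,\ z_s-z_t$ for a transposition. Each partial sum
projection is a coordinate projection, possibly plus one map of the form
$a\mapsto\frac12(a_s+a_t)(z_s+z_t)$. By regularity, it has norm $\lesssim L$ with
respect to $\norm\cdot_j$ for $j\leq\nu$. So ($*$) applies. Since permuting the
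coordinates by $\pi_\nu$ is a change of signs in this basis, $(\pi_\nu)$ is
equicontinuous. The selection was arbitrary, and every permutation is a product
of two involutions. Hence all permutations of coordinates are equicontinuous.

Write $m=2^d$, index the coordinates by the group $\mathbb Z_2^d$, and consider
the Walsh basis of $F_\nu$, which consists of the characters in Paley's order. An
initial segment of this basis is a disjoint union of at most $d+1$ cosets of
subgroups of the dual group. The projection onto the span of one such coset is an
average of translations, conjugated by multiplication with a character. As
$d\lesssim L$, the partial sum projections are equicontinuous. By ($*$), so are
the changes of signs $W$ in the Walsh basis. Each $W$ is an involution that
preserves $|\cdot|$.

Let $|a|=1$ and $u=(m^{-1/2},\ldots,m^{-1/2})$. For a random $W$, each coordinate
of $Wa$ is a Rademacher sum whose coefficients have Euclidean norm $m^{-1/2}$. By
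Hoeffding's inequality, we can fix $W$ such that
$\max_s|(Wa)_s|\lesssim\sqrt{L/m}$. Then $a=\lambda W\Delta u$, where
$0\leq\lambda\lesssim\sqrt L$ and $\Delta$ is a diagonal contraction. As
$|Wa|=1$, we also have $\sum_s|(Wa)_s|\gtrsim\sqrt{m/L}$. Let $\Delta'$ be a
diagonal contraction that turns the coordinates of $Wa$ into their moduli, and
let $P$ be the average of all translations. Then $u=\lambda'P\Delta'Wa$ with
$0\leq\lambda'\lesssim\sqrt L$.

Passing through $u$, we can therefore map any Euclidean unit vector to any other
by a member of one fixed equicontinuous family. This proves the sublemma.
\end{proof}

Since $\norm{z_1}_1\geq m^{-1/10}$, Sublemma \ref{hilbert} with $j=1$ gives an $r$
such that $m^{-1/10}|b|\leq r\norm b_r$ for all $\nu$ and $b\in F_\nu$. The
sublemma also shows that the Babenko bases of the spaces $(F_\nu,|\cdot|)$ have
equicontinuous partial sum projections. By ($*$), there is $k$ such that, for
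$\nu\geq k$, every change of signs $T$ in the Babenko basis of $F_\nu$ satisfies
$$
m_\nu^{-1/10}|Ta|\leq r\norm{Ta}_r\leq rk\norm a_k\leq rk|a|.
$$
Thus $m_\nu^{1/4}\lesssim rk\,m_\nu^{1/10}$ for all $\nu\geq k$, which contradicts
$m_\nu\to\infty$.
\end{proof}

\section{Non-nuclear subspaces with an unconditional basis}

\begin{lemma}\label{steep}
Suppose there are $p$ and a map $j\mapsto j'>j$ such that, for all $q\geq p$ and
all $K$, every cofinite subspace contains a $(p,q)$-system of length at least $K$
with
$$
K\Norm{\sum\pm a_sz_s}_j\leq\Norm{\sum a_sz_s}_{j'}\qquad(p\leq j,\ j'\leq q)
$$
for all $a$ and all signs. Then $E$ has a non-nuclear subspace with an
unconditional basis.
\end{lemma}

\begin{proof}
We may assume $p=1$. Apply Lemma \ref{glue} to the spans $F_\nu$ of such systems,
with $q=\nu$ and $K=2^\nu$. Let $x=\sum x_\nu$ be a finite sum with
$x_\nu\in F_\nu$, and let $\tilde x=\sum\tilde x_\nu$ result from changing the
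signs of some coefficients. Then
$$
\norm{\tilde x}_j\leq\sum_\nu\norm{\tilde x_\nu}_j\leq
C\sum_\nu2^{-\nu}\norm{x_\nu}_{j'}\leq2CK_{j'}\norm x_{j'},
$$
where $C=C(j)$ accounts for the finitely many $\nu<j'$. So the concatenation of
the systems is an unconditional basic sequence. For $\nu\geq q$, the $\nu$th
system satisfies $\sum\norm{z_s}_1\geq m_\nu^{9/10}$ and
$\norm{\sum\pm z_s}_q\leq m_\nu^{1/2}$. Hence \eqref{nuc} fails in the closed span.
\end{proof}

When the conclusion of Lemma \ref{steep} fails, one set of estimates witnesses the
non-nuclearity of all non-nuclear subspaces. This is what will allow us to
diagonalise among them.

\begin{lemma}\label{control}
Suppose that $E$ is non-nuclear and has no non-nuclear subspace with an
unconditional basis. Then there are $p$ and constants $C_j$ such that every
non-nuclear subspace of $E$ meets each of the open sets
$$
O_q=\{y\in E:\norm y_p>1\text{ and }\norm y_j<C_j\text{ for all }j\leq q\}.
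$$
\end{lemma}

\begin{proof}
A {\em profile} of a subspace $Y$ is a non-zero, non-decreasing sequence
$\gamma=(\gamma_j)$ in $[0,\infty)$ such that, for all $k$, $q$ and $\delta>0$,
some linear $v\colon\ell_2^k\to Y$ satisfies
$$
\big|\,\norm{va}_j-\gamma_j\big|\leq\delta\qquad(|a|=1,\ j\leq q).
$$
Positive multiples of profiles are profiles. By restricting $v$, we see that a
profile of $Y$ is a profile of every cofinite subspace of $Y$.

\begin{sublemma}\label{profile}
Every non-nuclear subspace $Y\subseteq E$ has a profile.
\end{sublemma}

\begin{proof}
Apply Lemma \ref{alternative} to $Y$. The systems in alternative (b) satisfy
$$
\Norm{\sum\pm a_sz_s}_j\leq\frac{24}{\log m}\Norm{\sum a_sz_s}_{j''}
\qquad(p\leq j,\ j''\leq q),
$$
where $j''=(j')'$. So Lemma \ref{steep} rules out (b). Hence there are $p$ and
$(p,\nu)$-round maps $v_\nu\colon\ell_2^{k_\nu}\to Y$ as in (a), with
$k_\nu\to\infty$. Passing to a subsequence, we may assume that
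$c_{j+1}(v_\nu)/c_j(v_\nu)$ converges in $[1,\infty]$ for each $j\geq p$.

Suppose that infinitely many of these limits are infinite. Then each $j\geq p$
has a $j'>j$ with $c_{j'}(v_\nu)/c_j(v_\nu)\to\infty$. By \eqref{round}, Lemma
\ref{steep} applies again, contrary to our hypothesis.

So there is $r\geq p$ such that, after normalising to $c_r(v_\nu)=1$, the numbers
$\max_{|a|=1}\norm{v_\nu a}_j$ are bounded in $\nu$ for every $j$. Given $n$,
apply (M2) $n$ times. For some $\nu$, we get an $n$-dimensional subspace of
$\ell_2^{k_\nu}$ on whose unit sphere each $\norm{v_\nu\,\cdot\,}_j$, $j\leq n$,
oscillates by at most $1/n$. Let $y_n$ be the image of one point of this sphere.
Along a subsequence, $\norm{y_n}_j$ converges to some $\gamma_j$ for every $j$.
Since $\gamma_r\geq1$, the sequence $\gamma$ is a profile of $Y$.
\end{proof}

It now suffices to find $p$ and constants $B_j$ such that
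$\gamma_j\leq B_j\gamma_p$ for all $j$ and all profiles $\gamma$ of $E$. For then
every non-nuclear subspace has a profile with $\gamma_p=2$, and we can take
$C_j=2B_j+1$.

Assume that there are no such $p$ and $B_j$. Then for every $p$ there is $p^*>p$
such that, for every $C$, some profile has $\gamma_p\leq1$ and
$\gamma_{p^*}\geq C$. Fix a profile $\gamma^0$ and an index $p_0$ with
$\gamma^0_{p_0}=2$, and put $p_i=p_{i-1}^*$. For $j\geq p_0$, let $j'=p_i$, where
$i\geq1$ is least with $p_{i-1}\geq j$. We verify the hypothesis of Lemma
\ref{steep} with $p=p_0$, which gives a contradiction.

Let $q$, $K$ and a cofinite $H$ be given, and take $n$ with $p_n\geq q$. Choose
profiles $\gamma^1,\ldots,\gamma^n$ one after another such that
$$
\gamma^i_{p_{i-1}}\leq1,\qquad\gamma^i_{p_i}\geq4K\beta_i+1,\qquad
\text{where }\ \beta_i=2n+\sum_{l<i}(\gamma^l_{p_n}+1).
$$
For any $m$, choose maps $v_0,\ldots,v_n\colon\ell_2^m\to H$ that realise these
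profiles with $\delta=1$ for $j\leq p_n$. At each step, apply \eqref{mazur} to the
sum of the ranges chosen so far, and place all later ranges in the resulting
cofinite subspace. Then $v=\sum v_i$ satisfies $\norm{v_ia}_j\leq4\norm{va}_j$ for
$j\leq p_n$. So, for unit vectors $a,b$ and $1\leq i\leq n$,
$$
\norm{va}_{p_0}\geq\tfrac14,\qquad\norm{va}_{p_n}\leq\beta_{n+1},\qquad
K\norm{vb}_{p_{i-1}}\leq K\beta_i\leq\norm{va}_{p_i}.
$$
The number $\beta_{n+1}$ does not depend on $m$. For large $m$, the image of the
unit vector basis under $v/\beta_{n+1}$ is therefore a $(p_0,q)$-system of the
required kind.
\end{proof}

Under the hypotheses of Lemma \ref{control}, renumber the seminorms so that $p=1$.
By Lemma \ref{glue}, there is a basic sequence $(e_n)$ with $e_n\in O_n$ whose
partial sum projections have norm at most $2$ for $\norm\cdot_1$. Let $(y_n)$ be
any block sequence of $(e_n)$ with $y_n\in O_n$. Then
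\begin{equation}\label{blocks}
(y_n)\text{ is bounded}\qquad\text{and}\qquad
\max_n|a_n|\leq4\Norm{\sum a_ny_n}_1
\end{equation}
for all finitely supported $(a_n)$. In particular, $(y_n)$ has no convergent
subsequence, so its closed span is neither Montel nor nuclear. Taking $y_n=e_n$,
we obtain the following.

\begin{thm}\label{montel}
Every non-nuclear Fr\'echet--Montel space, and in particular every non-nuclear
Fr\'echet--Schwartz space, has a non-nuclear subspace with an unconditional basis.
\end{thm}

The space of Gowers and B. Maurey \cite{GM} shows that the Montel hypothesis cannot
simply be omitted.

\section{Gowers' dichotomy for non-nuclear spaces}
Assume the hypotheses of Lemma \ref{control}, and keep $p=1$, the sets $O_q$ and
the sequence $(e_n)$ from above. Let $\mathfrak F$ be $\Q$ or $\Q(i)$, according
to the scalar field, and let $V$ be the $\mathfrak F$-span of $(e_n)$. This is a
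countable set. A {\em block subspace} is the $\mathfrak F$-span $Y$ of an infinite
block sequence in $V$. A {\em tail} of $Y$ consists of the vectors of $Y$ supported
beyond some fixed integer. We write $Y\subseteq^*X$ if $X$ contains a tail of $Y$.

Let $\cH$ be the family of block subspaces all of whose tails meet every $O_q$.
From now on, $X,Y,Z$ denote members of $\cH$. Note that $V\in\cH$. If
$X_1\supseteq X_2\supseteq\ldots$, then any block sequence with
$y_n\in X_n\cap O_n$ spans some $Y\in\cH$ with $Y\subseteq^*X_n$ for all $n$. This
lets us diagonalise. Namely, suppose that each of countably many properties is
inherited under $\subseteq^*$ and holds for some member of $\cH$ inside any given
$Y\subseteq X$. Then a single $Y\subseteq X$ has all of them.

We use two games. In each round of $G_Y$, player I names some $Z\in\cH$ with
$Z\subseteq Y$, and player II picks a non-zero vector $x_i\in Z$. The game $F_Y$ is
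the same, except that I must name tails of $Y$. The outcome is
$(x_0,x_1,\ldots)\in V^\N$, where $V$ is discrete. For a finite sequence $s$, the
game $G_Y(s)$ is $G_Y$ with $s$ prefixed to the outcome. If II can force the outcome
of $G_Y(s)$ into a given set, or I can force the outcome of $F_Y$ into a given set,
then by passing to tails the same is true for every $Z\subseteq^*Y$.

These are Gowers' game \cite{Gow2} and the infinite asymptotic game, restricted to
$\cH$. The next lemma and its proof are those of Rosendal \cite[Lemma 2]{Ros}, with
all subspaces taken from $\cH$. Such relative versions were developed by I. Smythe
\cite{Smy} and N. de Rancourt \cite{dR}, and were applied to non-Hilbertian Banach
spaces in \cite{CRF}. We include the short argument.

\begin{lemma}\label{ramsey}
Let $\A\subseteq V^\N$ be open. Every $X$ contains a $Y$ such that either II can
force the outcome of $G_Y$ into $\A$, or I can force the outcome of $F_Y$ out of
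$\A$.
\end{lemma}

\begin{proof}
By diagonalisation, we may assume that each finite sequence $s$ is of one of two
kinds. Either $s$ is {\em good}, meaning that II can force the outcome of $G_X(s)$
into $\A$, or $s$ is {\em bad}, meaning that II cannot do so in $G_Y(s)$ for any
$Y\subseteq X$. If the empty sequence is good, take $Y=X$. So assume that it is bad.

Let $s$ be bad and $Y\subseteq X$. If every $Z\subseteq Y$ contained a non-zero $z$
with $s^\frown z$ good, then II could open $G_Y(s)$ with such a vector and go on to
force the outcome into $\A$. Hence there is $Z\subseteq Y$ such that $s^\frown z$ is
bad for all non-zero $z\in Z$. A second diagonalisation gives a $Y$ such that, for
each bad $s$, the sequence $s^\frown z$ is bad for all non-zero $z$ in some tail of
$Y$. By naming these tails in $F_Y$, player I keeps all positions bad. An outcome in
the open set $\A$ would have a good initial segment, so the outcome lies outside
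$\A$.
\end{proof}

\begin{thm}\label{dichotomy}
Every non-nuclear Fr\'echet space has a non-nuclear subspace which either
\begin{itemize}
\item[(a)] has an unconditional basis, or
\item[(b)] contains no topological direct sum of two non-nuclear subspaces.
\end{itemize}
\end{thm}

\begin{proof}
Assume that no non-nuclear subspace satisfies (a), so that the above applies. For
$j,k\geq1$, consider the open set
$$
\A_{j,k}=\Big\{(x_i)\in V^\N:\exists n\ \
\Norm{\sum_{i\leq n}(-1)^ix_i}_j>k\Norm{\sum_{i\leq n}x_i}_k\Big\}.
$$
By diagonalisation, one $Y\in\cH$ satisfies the conclusion of Lemma \ref{ramsey}
for all of these sets.

We claim that there is $j$ such that, for every $k$, II can force the outcome of
$G_Y$ into $\A_{j,k}$. If not, then for each $j$ there are $k(j)$ and a strategy
$\rho_j$ for I in $F_Y$ that avoids $\A_{j,k(j)}$. Let $N_n\subseteq\mathfrak F$ be
a finite $2^{-n}$-net of the unit ball of the scalars, containing $0$. Choose a
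block sequence $y_n\in Y\cap O_n$ recursively as follows. There are only finitely
many finite block sequences, including the empty one, whose terms have the form
$\sum_{i<n}b_iy_i$ with $b_i\in N_i$. Take $y_n$ in all the tails that
$\rho_1,\ldots,\rho_n$ name in reply to these, whenever they are legal sequences of
moves.

Fix $j$ and put $k=k(j)$. Consider a finite sum $\sum_{n\geq j}b_ny_n$ with
$b_n\in N_n$, and a choice of signs. Group the non-zero terms into maximal runs of
equal sign. By construction, the sums of these runs are legal moves against
$\rho_j$, and the play can be continued indefinitely. Therefore
$$
\Norm{\sum_{n\geq j}\pm b_ny_n}_j\leq k\Norm{\sum_{n\geq j}b_ny_n}_k.
$$
Given finitely supported $(a_n)$ with $\max|a_n|=1$, we can choose such $(b_n)$,
vanishing for $n<j$, with $\sum|a_n-b_n|\leq j$. Let
$B=\sup_n\norm{y_n}_{\max(j,k)}$. By \eqref{blocks}, $B$ is finite and
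$$
\Norm{\sum\pm a_ny_n}_j\leq k\Norm{\sum a_ny_n}_k+(k+1)jB
\leq\big(k+4(k+1)jB\big)\Norm{\sum a_ny_n}_k.
$$
So $(y_n)$ is an unconditional basis of a non-nuclear subspace. This contradicts
our assumption and proves the claim.

Fix $j$ as in the claim. The closure $\overline Y$ of $Y$ in $E$ is a non-nuclear
subspace, by \eqref{blocks}. We show that it satisfies (b). Suppose that
$U_0\oplus U_1\subseteq\overline Y$ is a topological direct sum of non-nuclear
subspaces. The closure of a tail of $Y$ is cofinite in $\overline Y$. Its
intersections with $U_0$ and $U_1$ are thus non-nuclear, and so meet every $O_n$.
Hence we can choose a block sequence $y_n\in Y\cap O_n$, $n\geq1$, and vectors
$u_n$, lying in $U_0$ for even $n$ and in $U_1$ for odd $n$, such that
$\norm{u_n-y_n}_n\leq2^{-n-3}$.

Define $T$ on the linear span of $(y_n)$ by $Ty_n=u_n$. By \eqref{blocks},
$$
\norm{Ty-y}_1\leq\tfrac12\norm y_1\qquad\text{and}\qquad
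\norm{Ty-y}_i\leq4\Big(\sum_n\norm{u_n-y_n}_i\Big)\norm y_1
$$
for every $i$, and the series converges. So $T$ is an isomorphism onto its range.
The map that fixes $U_0$ and multiplies $U_1$ by $-1$ is continuous. Therefore the
map $S$ given by $Sy_n=(-1)^ny_n$ is continuous too, and there is $k$ with
$\norm{Sy}_j\leq k\norm y_k$ for all $y$ in the span.

Now let I play $G_Y$ by naming alternately the $\mathfrak F$-spans of $(y_{2n})$ and
of $(y_{2n-1})$, both of which belong to $\cH$. Whatever II answers, we have
$\sum_{i\leq n}(-1)^ix_i=S\sum_{i\leq n}x_i$ for all $n$. So the outcome lies outside
$\A_{j,k}$, which contradicts the choice of $j$.
\end{proof}

We do not know whether the subspace in (b) can always be chosen normable when (a)
is unavailable.

\begin{thebibliography}{99}

\bibitem{AM} N. Alon and V. D. Milman, {\em Embedding of $l_\infty^k$ in finite
dimensional Banach spaces}, Israel J. Math. 45 (1983), 265--280.

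\bibitem{ADK} G. Androulakis, S. J. Dilworth and N. J. Kalton, {\em A new approach to
the Ramsey-type games and the Gowers dichotomy in $F$-spaces}, Combinatorica 30
(2010), 359--385.

\bibitem{Bab} K. I. Babenko, {\em On conjugate functions}, Dokl. Akad. Nauk SSSR 62
(1948), 157--160.

\bibitem{Bel} S. F. Bellenot, {\em Basic sequences in non-Schwartz Fr\'echet spaces},
Trans. Amer. Math. Soc. 258 (1980), 199--216.

\bibitem{BPR} C. Bessaga, A. Pe\l czy\'nski and S. Rolewicz, {\em On diametral
approximative dimension and linear homogeneity of $F$-spaces}, Bull. Acad. Polon.
Sci. 9 (1961), 677--683.

\bibitem{CRF} W. Cuellar Carrera, N. de Rancourt and V. Ferenczi, {\em Local
Banach-space dichotomies and ergodic spaces}, J. Eur. Math. Soc. 25 (2023),
3537--3598.

\bibitem{DOSZ} S. J. Dilworth, E. Odell, Th. Schlumprecht and A. Zs\'ak, {\em Partial
unconditionality}, Houston J. Math. 35 (2009), 1251--1311.

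\bibitem{DM} A. Dynin and B. Mityagin, {\em Criterion for nuclearity in terms of
approximative dimension}, Bull. Acad. Polon. Sci. 8 (1960), 535--540.

\bibitem{Gow1} W. T. Gowers, {\em A new dichotomy for Banach spaces}, Geom. Funct.
Anal. 6 (1996), 1083--1093.

\bibitem{Gow2} W. T. Gowers, {\em An infinite Ramsey theorem and some Banach-space
dichotomies}, Ann. of Math. 156 (2002), 797--833.

\bibitem{GM} W. T. Gowers and B. Maurey, {\em The unconditional basic sequence
problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{MS} V. D. Milman and G. Schechtman, {\em Asymptotic theory of finite
dimensional normed spaces}, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{PS} A. Pe\l czy\'nski and I. Singer, {\em On non-equivalent bases and
conditional bases in Banach spaces}, Studia Math. 25 (1964/65), 5--25.

\bibitem{Pie1} A. Pietsch, {\em Nuclear locally convex spaces}, Springer, 1972.

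\bibitem{Pie2} A. Pietsch, {\em Eigenvalues and $s$-numbers}, Cambridge University
Press, 1987.

\bibitem{Pis} G. Pisier, {\em The volume of convex bodies and Banach space geometry},
Cambridge University Press, 1989.

\bibitem{dR} N. de Rancourt, {\em Ramsey theory without pigeonhole principle and the
adversarial Ramsey principle}, Trans. Amer. Math. Soc. 373 (2020), 5025--5056.

\bibitem{Ros} C. Rosendal, {\em An exact Ramsey principle for block sequences},
Collect. Math. 61 (2010), 25--36.

\bibitem{Sli} W. \'Sliwa, {\em On closed subspaces with Schauder bases in
non-archimedean Fr\'echet spaces}, Indag. Math. (N.S.) 12 (2001), 519--531.

\bibitem{Smy} I. B. Smythe, {\em A local Ramsey theory for block sequences}, Trans.
Amer. Math. Soc. 370 (2018), 8859--8893.

\bibitem{Woj} W. Wojty\'nski, {\em On conditional bases in non-nuclear Fr\'echet
spaces}, Studia Math. 35 (1970), 77--96.

\end{thebibliography}

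\end{document}
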